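\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Surface gap solitons for arbitrary jumps of the nonlinearity, and lattices which support none}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a necessary and sufficient condition for the existence of surface gap solitons (SGS's) at a nonlinearity interface in the finite gaps of the one-dimensional Gross--Pitaevsky equation. The size of the jump plays no role. The only obstruction is a continuous family of gap solitons sliding through the lattice, and in its absence infinitely many SGS's exist for every jump. We prove that sliding never occurs for piecewise affine potentials, so that such media support SGS's at every frequency of every finite gap. We also construct real-analytic potentials, close to a weak sinusoidal lattice, for which sliding occurs in the first gap. At that frequency no interface between two defocusing media supports an SGS, however small the jump.
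\end{abstract}

\section{Introduction}

This paper studies waves localized by the interface of two periodic media which differ in their Kerr coefficients. Dohnal and Pelinovsky \cite{DP} proved that a gap soliton continues to such a surface gap soliton (SGS) if the jump of the coefficient is small and the linearized operator is invertible. They computed the maximal jump along these branches and showed by asymptotics that it vanishes at the bifurcation edges. Blank and Dohnal \cite{BD} continued the branches numerically past folds. Ground states at more general interfaces were obtained in \cite{DPR,DNPR}, for frequencies below the spectrum and under an energy inequality which fails for a pure nonlinearity interface. In finite gaps we know of no published existence theorem for this interface beyond that of \cite{DP}.

Some form of non-degeneracy is also assumed in the theory of multi-bump solutions \cite{CZR}. For gap solitons it is supported by formal exponential asymptotics \cite{HAY} and by the coding approach of \cite{AA}. Computer-assisted proofs of individual gap solitons are given in \cite{AGL}.

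Here we remove the smallness of the jump and replace non-degeneracy by the exact condition. We then show that this condition holds at all frequencies of the finite gaps for a dense class of potentials, and that it fails for some non-constant analytic potentials. Both facts come from the poles of complex solutions.

Section \ref{S2} fixes notation and states the results. Section \ref{S3} proves the existence criterion. Sections \ref{S4} and \ref{S5} treat piecewise affine and analytic potentials, respectively. Section \ref{S6} lists open questions.

\section{Background: Floquet theory and decaying solutions}\label{S2}

Standing waves $e^{-i\omega t}\phi(x)$ of the Gross--Pitaevsky equation satisfy
\begin{equation}\label{sgs}
\phi''=(V(x)-\omega)\phi-\Gamma(x)\phi^3,\qquad \Gamma(x)=\Gamma_\pm\ \text{ for }\pm x>0 .
\end{equation}
The potential $V$ is real, bounded and $d$-periodic. Throughout, $\omega$ lies in a finite gap of the spectrum of $-\partial_x^2+V$. An SGS is a nonzero real solution of \eqref{sgs} in $H^1(\R)$. On a half-line with $\Gamma\ne0$, the function $u=|\Gamma|^{1/2}\phi$ solves
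\begin{equation}\label{ode}
u''=Wu-\sigma u^3,\qquad W=V-\omega,\quad \sigma=\operatorname{sign}\Gamma .
\end{equation}
A gap soliton is a nonzero real solution of \eqref{ode} in $H^1(\R)$. By Pankov's theorem \cite{Pankov}, one exists for each sign $\sigma$ and each $\omega$ in a finite gap.

Hill's equation $\psi''=W\psi$ has real solutions with $\psi_\pm(x+2d)=e^{\mp2\kappa d}\psi_\pm(x)$, $\kappa>0$ \cite{Eastham}. We normalize them by $\psi_+\psi_-'-\psi_+'\psi_-=\sigma$ and write $(u,u')=A(\psi_+,\psi_+')+B(\psi_-,\psi_-')$. Then
\begin{equation}\label{AB}
A'=u^3\psi_-,\qquad B'=-u^3\psi_+ .
\end{equation}
By the usual contraction argument, the complex solutions decaying at $+\infty$ form a family $u^s(x;a)$, holomorphic and odd in $a$, and real for real $a$. Where $|a|e^{-\kappa x}$ is small,
\begin{equation}\label{asym}
A=a\big(1+O(|a|^2e^{-2\kappa x})\big),\qquad
B=a^3\big(1+O(|a|^2e^{-2\kappa x})\big)\int_x^\infty\psi_+^4 .
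\end{equation}
The solutions $u^u(x;b)$ decaying at $-\infty$ obey the mirror estimates, with $B\approx b$ and $A\approx b^3\int_{-\infty}^x\psi_-^4$. These estimates may be differentiated in $a$ and $b$.

We call $\omega$ {\em sliding} for the sign $\sigma$ if $u^s(\cdot\,;a)$ is a gap soliton for every real $a\neq0$. A single non-degenerate gap soliton excludes sliding, because otherwise $\partial_au^s$ would lie in the kernel of its linearization. Our main results are as follows.

\begin{enumerate}
\item Let $\Gamma_+\ne0$, and let $\omega$ be non-sliding for the sign of $\Gamma_+$. Then \eqref{sgs} with $\Gamma\equiv\Gamma_+$ has a solution $\phi_*\in H^1\setminus\{0\}$ with two properties.
\begin{itemize}
\item[(a)] For all $\Gamma_-$ near $\Gamma_+$ there are SGS's which tend to $\phi_*$ as $\Gamma_-\to\Gamma_+$.
\item[(b)] For {\em every} $\Gamma_-\in\R$ there are SGS's $\phi_n$ with $\phi_n(\cdot+2nd)\to\phi_*$ in $H^1$.
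\end{itemize}
Infinitely many SGS's also exist if $V$ is replaced on $x<0$ by any periodic potential whose spectrum omits $\omega$. The two half-lines may be exchanged.

\item If $\Gamma_+\ne\Gamma_-$ and $\omega$ is sliding for the sign of each nonzero $\Gamma_\pm$, there is no SGS. Thus the condition in (1) is necessary and sufficient.

\item If $V$ is affine between finitely many break points per period, continuous or not, then no frequency in a finite gap is sliding for either sign. Hence infinitely many SGS's exist for all such $\omega$ and all $(\Gamma_+,\Gamma_-)\ne(0,0)$.

\item For every $M$ and all small $\eps>0$ there is a real-analytic $\pi$-periodic $V$ with $\|V-48\eps\cos2x\|_\infty\le\eps^M$ such that $\omega=1$ lies in the first gap and is sliding for $\sigma=-1$. At this frequency there is no SGS for any $\Gamma_+\neq\Gamma_-$ with $\Gamma_\pm\le0$.
\end{enumerate}

Results (1--2) are proved in Section \ref{S3}, result (3) in Section \ref{S4} and result (4) in Section \ref{S5}. Results (1) and (3) cover the dislocated potentials of \cite[Section 4]{DP} for every shift, provided the underlying lattice satisfies their hypotheses. For a large jump the humps of $\phi_n$ may lie far from the interface. Hence (1) is consistent with the small maximal jump found in \cite{DP} for solitons centered at the interface.

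\section{Existence of surface gap solitons for arbitrary jumps}\label{S3}

\subsection{Stable and Unstable Manifolds}

For $\sigma=1$ real solutions are global, since $e=u'^2/2+u^4/4$ satisfies $|e'|\le C(1+e)$. For $\sigma=-1$ the maximum principle bounds gap solitons by $m=\|W\|_\infty^{1/2}$. In this subsection and the next we then continue $u^3$ beyond $|u|=m+1$ as an odd $C^1$ function $g$ of linear growth with $g(u)/u>m^2$. This changes neither the gap solitons nor the solutions near them.

The time-$2d$ map $f$ is now an orientation- and area-preserving diffeomorphism of the plane. Let $Z^s(a)$ and $Z^u(b)$ be the Cauchy data of $u^s$ and $u^u$ at $x=0$. They parametrize the manifolds $W^s$ and $W^u$ of the origin as injective immersions, and
\[
fZ^s(a)=Z^s(e^{-2\kappa d}a),\qquad fZ^u(b)=Z^u(e^{2\kappa d}b).
\]

\begin{lemma}\label{L1}
The frequency is sliding if and only if the pairs $(a,b)$ with $Z^s(a)=Z^u(b)$ accumulate at a point of $(\R\setminus\{0\})^2$. In that case $u^s(\cdot\,;a)=u^u(\cdot\,;b(a))$ for $a>0$, where $b$ is analytic, $bb'<0$, and $|b|$ maps onto $(0,\infty)$.
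\end{lemma}

\begin{proof}
Sliding gives uncountably many pairs, which must accumulate. Conversely, both curves are analytic near an accumulation point, so they coincide there. This defines $b(a)$ locally, with $b'\ne0$, and by oddness we may take $a>0$. Continue $b$ to a maximal interval, and suppose that it has an end point $a_1\in(0,\infty)$.

If the monotone function $b$ has a finite limit at $a_1$, the limit is a new accumulation point and $b$ continues further. If $|b|\to\infty$, then $Z^u(b)\to Z^s(a_1)$. This makes $Z^s(a_1)$ a fixed point of $f$, which it is not. So $b$ is defined on $(0,\infty)$, and $b(e^{2\kappa d}a)=e^{-2\kappa d}b(a)$ gives the remaining claims.
\end{proof}

\subsection{Existence in the Absence of Sliding}

\noindent\textit{(i) A Crossing of the Manifolds}

We use an area argument of the kind found in \cite{BW}. By Lemma \ref{L1}, compact arcs of $W^s$ and $W^u$ meet in finitely many points. Since a gap soliton exists, there is a homoclinic point $z$ such that the arcs $[0,z]^u$ and $[0,z]^s$ bound a Jordan domain $D$. The curve $f(\partial D)$ arises from $\partial D$ on replacing $[z,fz]^s$ by $[z,fz]^u$.

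Suppose that $[z,fz]^u$ does not cross $W^s$. Then $f(\partial D)$ lies in the closure of one side of $\partial D$. As $D$ and $f(D)$ lie on the same side of $[0,z]^u$, one contains the other, and they coincide because their areas are equal. Hence $[z,fz]^u=[z,fz]^s$, a contradiction.

So the manifolds cross at some point $z_*$. Let $\phi_*$ be the corresponding solution of \eqref{sgs}. For $\Gamma_-$ near $\Gamma_+$ the solutions decaying on the left give the curve $(\Gamma_+/\Gamma_-)^{1/2}Z^u$. The crossing persists, which proves (1a).

\medskip\noindent\textit{(ii) Arbitrary Left Medium}

Use $(\xi_1,\xi_2)\mapsto Z^s(\xi_1)+Z^u(\xi_2)$ as odd analytic coordinates near the origin. In a small square $|\xi_i|\le\rho$, the map $f$ preserves the signs of $\xi_i$. It multiplies $|\xi_1|$ by at most $\varrho<1$ and $|\xi_2|$ by at least $1/\varrho$. After a translation and a sign change of $\phi_*$, an arc $\Lambda$ of $W^s$ in $\{0<\xi_2<\rho\}$ crosses $\{\xi_1=0\}$ at $z_*$ and meets it nowhere else.

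The small solutions which decay in the left medium have Cauchy data, scaled by $|\Gamma_+|^{1/2}$, on an odd analytic curve $\ell(b)$. If $\xi_2(\ell)\equiv0$, all of them are SGS's. This cannot happen when $V$ is the same on both sides, since $\ell$ is then tangent to $W^u$.

Otherwise we may assume $\xi_2(\ell(b))>0$ for small $b>0$. For large $n$, an initial piece of $f^n\ell$ joins the origin to the side $\xi_2=\rho$ within $|\xi_1|\le\rho\varrho^n$. It meets $\Lambda$ at a point which tends to $z_*$, and this point defines an SGS $\phi_n$. For $0\le k\le n$ the $k$-th point of its orbit satisfies $|\xi_1|\le o(1)\varrho^k$ and $|\xi_2|\le\rho\varrho^{n-k}$. Dominated convergence gives $\phi_n(\cdot+2nd)\to\phi_*$ in $H^1$. This completes the proof of (1).

\subsection{Nonexistence in the Presence of Sliding}

Let $Z(x;a)=(A,B)$ for $u=u^s(\cdot\,;a)$, and let $\Delta=A\,\partial_aB-B\,\partial_aA$.

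\begin{lemma}\label{L2}
If $\omega$ is sliding, then $A,B,\Delta>0$ and $b(a)>0$ for all $x\in\R$ and $a>0$.
\end{lemma}

\begin{proof}
Let $\vartheta$ be the polar angle of $Z$, and let $\chi$ be the angle from $Z$ to $\partial_aZ$. Both are taken continuous in $(x,a)$ and tending to $0$ as $x\to+\infty$. By \eqref{asym} they are positive where $ae^{-\kappa x}$ is small. From \eqref{AB},
\[
AB'-BA'=-u^4,\qquad \Delta'=-2u^3\partial_au .
\]
The first identity shows that $\vartheta$ decreases in $x$. At a zero of $\Delta$ we have $\partial_aZ=cZ$ with $c\ne0$, and nearby $\Delta'=-2cu^4(1+o(1))$, even if $u$ vanishes there. Thus $\chi$ meets the multiples of $\pi$ only by crossing them downwards as $x$ increases. Consequently $\vartheta,\chi>0$ everywhere.

Where $|b(a)|e^{\kappa x}$ is small, the mirror estimates and $bb'<0$ give $AB>0$ and $\Delta>0$. As $|b|e^{\kappa x}\to0$, the angles tend from below to constants $\vartheta_\infty\in\frac\pi2+\pi\Z$ and $\chi_\infty\in\pi+2\pi\Z$, both positive.

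For fixed $x$, the curve $Z(x;\cdot)$ together with the origin is a simple closed curve with one right-angled corner. Its tangent turns by $\vartheta_\infty+\chi_\infty$ between the two ends. Hopf's theorem on turning tangents gives $\vartheta_\infty+\chi_\infty\le5\pi/2$. Hence $\chi_\infty=\pi$ and $\vartheta_\infty\in\{\pi/2,3\pi/2\}$. The crossing rule now forces $0<\chi<\pi$ everywhere, that is, $\Delta>0$.

The curve is therefore a polar graph over $(0,\vartheta_\infty)$ whose radius vanishes at both ends. If $\vartheta_\infty=3\pi/2$, the radii at some angles $\vartheta$ and $\vartheta+\pi$ agree. Then $Z(x;a_1)=Z(x;-a_2)$ with $a_1,a_2>0$, contradicting injectivity. So $\vartheta_\infty=\pi/2$.
\end{proof}

In the sliding case, the nonzero Cauchy data at $x=0$ of solutions decaying at either end thus form one figure eight $\mathcal E_\sigma$, with the origin removed. Each ray meets it at most once. It lies in two of the four open sectors cut out by the Floquet directions. Since $\psi_-$ changes sign with $\sigma$, the sectors for $\sigma=1$ and $\sigma=-1$ are different.

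An SGS requires a common point of $|\Gamma_+|^{-1/2}\mathcal E_{\sigma_+}$ and $|\Gamma_-|^{-1/2}\mathcal E_{\sigma_-}$, where a Floquet direction replaces the set if the coefficient is zero. For $\Gamma_+\ne\Gamma_-$ there is no such point. This proves (2).

\section{Absence of sliding for piecewise affine potentials}\label{S4}

Suppose that $\omega$ is sliding. We continue the family to all complex $a$ and contradict Liouville's theorem, as in Ushiki's theorem on entire maps \cite{Ushiki}. Our solutions can have poles. These are controlled by a nonlinear version of the positivity of Weyl's $m$-function.

\subsection{Complex Gap Solitons}

Let $Q$ be the open first quadrant and $Q^*$ its conjugate. Consider the open set of complex $a$ near which $u^s(\cdot\,;a)$ exists on $\R$ and equals $u^u(\cdot\,;b(a))$ with holomorphic $b$. It contains $(0,\infty)$. Let $\Omega$ be the component of its part in $Q$ which adjoins the positive axis.

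If $b^2$ were real at a point of $\Omega$, the solution would be real or purely imaginary, and $a^2$ would be real. Since $b>0>b'$ on the positive axis, it follows that $b(\Omega)\subset Q^*$. The current $J=\Im(\bar AB)=\sigma\Im(\bar uu')$ satisfies $J'=-|u|^2\Im u^2$. We claim that
\begin{equation}\label{J}
J(x;a)>0\quad\text{for all }x\in\R,\ a\in\Omega .
\end{equation}

By \eqref{asym} and its mirror, $J>0$ for large $|x|$, locally uniformly in $\Omega$. So the set of $a$ for which \eqref{J} holds is open. It is not empty, because near a point of the positive axis $J=(1+o(1))\,\Delta\Im a$ uniformly in $x$, and $\Delta>0$.

The set is also closed in $\Omega$. Indeed, at a zero of $J$ the Cauchy data are $c$ times a real vector, and $c^2\notin\R$ because $a^2\notin\R$. Then $\Im u^2$ has the strict sign of $\Im c^2$ in a punctured neighborhood of this zero. So $J$ changes sign, which is impossible for a limit of positive currents. This proves \eqref{J}.

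\subsection{Poles of the Solutions}

Writing $u=\pm\sqrt{-2\sigma}\,v$ gives $v''=Wv+2v^3$. We use the classical regularizing variables defined by $r=1/v$ and $v'=-v^2-\frac12W-\frac12W'r+yr^2$. For any twice differentiable $W$ they satisfy
\begin{equation}\label{chart}
\begin{split}
r'&=1+\tfrac12Wr^2+\tfrac12W'r^3-yr^4,\\
y'&=\big(\tfrac12W'-2yr\big)\big(\tfrac12W+\tfrac12W'r-yr^2\big)+\frac{W''}{2r}.
\end{split}
\end{equation}
For affine $W$, the equation for $v$ is either autonomous or a rescaled second Painlev\'e equation. Its solutions are meromorphic in $\mathbb C$, with simple poles of residue $\pm1$ \cite{GLS}. Choosing the sign of $v$, we take the residue to be $1$. The Laurent series shows that $y$ is finite at the pole, which is thus a regular point of the real polynomial system \eqref{chart}.

Let $a_*\in Q\cap\partial\Omega$. There are three cases.

\medskip\noindent\textit{(i) The solution $u^s(\cdot\,;a_*)$ exists on $\R$.} Then $|b(a)|\to\infty$ as $a\to a_*$ in $\Omega$. Otherwise $b(a_n)\to b_*$ along a sequence. At a sufficiently negative $x$, the regular holomorphic curves of Cauchy data of $u^s$ and $u^u$ would then have a non-isolated intersection at $(a_*,b_*)$. They would coincide locally, and $a_*$ would belong to $\Omega$.

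\medskip\noindent\textit{(ii) Its first pole $x_*$ from the right is not a break point.} The value $y_*=y(x_*)$ is not real, since otherwise $v$ and $a_*^2$ would be real. In the Taylor series of $r$ at $x_*$, the coefficients are real up to order four, and the fifth has imaginary part $-\frac15\Im y_*$. Therefore
\[
\Im(r'/r)=-\tfrac45(\Im y_*)(x-x_*)^3+O(|x-x_*|^4).
\]
As $u'/u=-r'/r$, the current of the meromorphic continuation changes sign at $x_*$. By continuous dependence in \eqref{chart}, so does the current for $a\in\Omega$ near $a_*$. This contradicts \eqref{J}, so the case does not occur.

\medskip\noindent\textit{(iii) Its first pole $x_*$ is a break point.} The function $r(x_*;a)$, computed from the right, is holomorphic near $a_*$ and nonzero on $\Omega$. Its zero at $a_*$ is isolated. Hence the points of this type form a countable set $\{a_1,a_2,\dots\}$.

\subsection{Continuation to the Whole Plane}

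We adapt the proof of Rad\'o's theorem. The function
\[
p(a)=\sum_n2^{-n}\log\frac{|a-a_n|}{1+|a_n|}
\]
is subharmonic. It is not identically $-\infty$, since its mean on the unit circle is at least $-\log2$. Consider $p-\log|1+b|$ on $\Omega$, extended by $-\infty$ to $Q\setminus\Omega$. By (i), (iii) and $|1+b|\ge1$, it tends to $-\infty$ at each point of $Q\cap\partial\Omega$. It is therefore subharmonic in $Q$, and $Q\setminus\Omega$ is polar.

Relatively closed polar sets are removable for bounded holomorphic functions \cite[Section 3.6]{Ransford}. By a Cayley transform they are also removable for functions with values in a half-plane. Thus $b$ extends holomorphically to $Q$, which excludes case (i). By \eqref{J}, so does $a\mapsto(u'/u)(x_*;a)$ for each $x_*$, which excludes case (iii). Hence $\Omega=Q$.

Exchanging the two ends gives a holomorphic inverse of $b$ on $Q^*$. So $b^2$ is a M\"obius function of $a^2$, and it maps $(0,\infty)$ decreasingly onto itself. This gives $b=c/a$. By the symmetries $u\mapsto-u$ and $u\mapsto\bar u$,
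\begin{equation}\label{inv}
u^s(\cdot\,;a)=u^u(\cdot\,;c/a)\ \text{ on }\R\quad\text{for all }a\notin i\R .
\end{equation}

Since the gap is finite, there is a gap soliton for the sign $-\sigma$. Multiplied by $i$, it is a solution $u^s(\cdot\,;a_0)$ of \eqref{ode} on $\R$ with $a_0\in i\R$. By continuity \eqref{inv} holds near $a_0$. Lemma \ref{L1} shows that $\omega$ is sliding for $-\sigma$ as well, so $u^s(\cdot\,;a)$ exists on $\R$ for all $a\in i\R$.

Its Cauchy data at $x=0$ are thus entire functions of $a$. By \eqref{inv} they tend to zero as $a\to\infty$. They vanish identically, which is absurd. This proves (3).

\section{Sliding for an analytic potential}\label{S5}

Take $\sigma=-1$ and $\omega=1$, and put $u=\sqrt2\,v$, so that $v''=Wv+2v^3$. We start from $W_0=-1+48\eps\cos2x$, with $\eps=\eta^2$.

As in the theory of separatrix splitting \cite{FS}, we give the position $t$ of the soliton complex values. We do so until a pole of $v$ has crossed the real $x$-axis. A correction of $W$ which is singular just beyond this pole can cancel the dependence of the action on $t$. A Newton scheme with shrinking domains \cite{Moser} makes the cancellation exact.

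We fix a small $\gamma>0$, then a large $N$, and then take $\eta$ small. Exponents denoted by $C$ do not depend on $N$.

\subsection{An Approximate Family of Gap Solitons}

Let $v$ have Cauchy data $z$ at $x_0=-\pi/4$. Continue it vertically to the height $3\gamma$, horizontally over one period, and back to the real axis. In this section $f(z)=-(v,v')(x_0+\pi)$.

For $W=-1$ the energy $E=v'^2+v^2-v^4$ is conserved. Put $v=2w/(1+w^2)$, $w=w_++w_-$ and $w'=i(w_+-w_-)$. With $k(w)=(1-w^2)/(1+w^2)^2$, define
\[
\alpha=e^{-ix_0}w_+\frac{k(w)k(w_-)}{k(w_+)},\qquad
\beta=e^{ix_0}w_-\frac{k(w)k(w_+)}{k(w_-)} .
\]
Then $E=16I$ with $I=\alpha\beta$. These are holomorphic coordinates near the set
\[
X=\big\{\beta=0,\ |\alpha|\le\tfrac12\text{ or }|\Re(i/\alpha)|\ge e^{-2\gamma}\big\}\cup\big\{\alpha=0,\ |\beta|\le\tfrac12\big\},
\]
because $w^4\neq1$ on $X$. Small real data correspond to $\beta=\bar\alpha$. On $\beta=0$ the solution is
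\begin{equation}\label{csc}
v=\frac{2\alpha e^{ix}}{1+\alpha^2e^{2ix}}=-\csc(x-s),\qquad e^{is}=i/\alpha .
\end{equation}
For data in $X$ the path avoids all poles, so $f$ is holomorphic near $X$. A Hamiltonian $H$ generates $\dot\alpha=\frac i8H_\beta$, $\dot\beta=-\frac i8H_\alpha$, up to a common factor $1+O(I)$.

\medskip\noindent\textit{(i) Interpolation by a Flow}

The frequency of small oscillations is $1-\frac34E+O(E^2)$. So for $\eps=0$ the map $f$ is the time-one map of a function $-48\pi I^2+O(I^3)$ of $I$. For $\eps>0$ it is composed with the flow along the path of the Hamiltonian $-24\eps\cos(2x)v^2$, evaluated on unperturbed solutions. By \eqref{csc}, $\int\cos(2x)v^2dx=2\pi\alpha^2$ on $\beta=0$. Likewise this integral is $2\pi\beta^2$ on $\alpha=0$, and its quadratic part has no term $\alpha\beta$.

Give $I$ weight one and $\eps$ weight two. Both Hamiltonians have weight two, so a Poisson bracket with either of them raises the weight by at least one. We truncate the Magnus series \cite{Magnus} of the composition after $N$ brackets (compare \cite{BG}). This gives an even holomorphic Hamiltonian $H$ near $X$, real on small real data, whose time-one map satisfies $f_H=f+O((|I|+\eta)^N)$. With $|z|^2=|\alpha|^2+|\beta|^2$,
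\[
H=-48\pi\big[I^2+\eps(\alpha^2+\beta^2)+O(|I|^3+\eps|I||z|^2+\eps^2|z|^2)\big].
\]
A real linear change of coordinates, $O(\eps)$-close to the identity, replaces the last error by $\eps^2|z|^4$. The eigenvalues at the origin are $\pm\nu$, where $\nu=12\pi\eps(1+O(\eps))$.

\medskip\noindent\textit{(ii) The Separatrix in Complex Time}

Let $\theta(\tau)=\eta^{-1}\cos(\frac\pi4-i\nu\tau)$, and define $Y_0\in(0,\frac\pi{4\nu})$ by $\theta(iY_0)=e^{-\gamma}$. Near $iY_0$ we have $\theta'\approx12\pi i\eta$. Put $\zeta=-\tan(\frac\pi4-i\nu\tau)$ on the strip $-Y_0/2\le\Im\tau\le Y_0+\gamma/(24\pi\eta)$. There $\Re\theta>e^{-7\gamma/4}$ and $c\le|\zeta|\le C/\eta$.

For $\alpha/\beta=\zeta$, the equation $H/I=0$ reads $I+\eps(\zeta+\zeta^{-1})=O(|I|(|I|+\eps|\zeta|))$. By the Implicit Function Theorem it has a solution
\[
I=-\eps(\zeta+\zeta^{-1})(1+O(\eps|\zeta|)),\qquad \alpha=\frac i{\theta(\tau)}(1+O(\eps|\zeta|)),
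\]
which lies near $X$. The flow on this curve is $\dot\zeta=i\nu(1+\zeta^2)(1+O(\eps|\zeta|))$. The last factor equals one at $\zeta=\pm i$, by the definition of $\nu$. The flow time $t$ therefore satisfies $dt/d\tau=1+O(\eps|1+\zeta^2|/|\zeta|)$. Hence $t-\tau=O(\int|d\zeta/\zeta|)=O(\log\eta^{-1})$.

We obtain an orbit $K(t)$ of $H$, holomorphic for $-1\le\Im t\le Y_0+\gamma/(48\pi\eta)$ and real for real $t$. It has $\alpha=(1+o(1))\,i/\theta(t)$ and $\beta=O(\eta)$. From these formulas and $|\dot\alpha|\asymp\nu|\zeta\alpha|$,
\begin{equation}\label{K}
\eta^C\le e^{\nu|\Re t|}|K(t)|,\ e^{\nu|\Re t|}|K'(t)|\le\eta^{-C},\qquad \sum_{n\in\Z}|K(t+n)|^2\le C/\eta .
\end{equation}
Since $f$ and $f_H$ fix the origin, Cauchy's estimate gives $f(K(t))-K(t+1)=O(\eta^{N-1}|K|)$ and $Df-Df_H=O(\eta^{N-1})$ along $K$.

\subsection{The Reduced Action}

Let $q(z)$ be the first component of the Cauchy data $z$, let $e_2=(0,1)$, and put $c_n=q(K'(t+n))$. We solve
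\begin{equation}\label{LS}
z_{n+1}=f(z_n)+m\,c_{n+1}e_2,\qquad \sum_nc_n\,q\big(z_n-K(t+n)\big)=0
\end{equation}
for a number $m$ and a sequence $(z_n)$, in the norm $\sup_ne^{\nu|n+\Re t|/2}|z_n|$.

The sum $\sum c_n^2$ is $1$-periodic in $t$. By reflection it is holomorphic and $O(\eta^{-C})$ on a strip which exceeds $|\Im t|\le Y_0$ by $\gamma/(48\pi\eta)$. On the smaller strip it is thus exponentially close to its mean $\int_\R q(K')^2dt$. This mean is at least $\eta^C$, since $q(K(0))\approx4\eta$ and $K$ decays on the scale $1/\nu$.

The linearization of \eqref{LS} at $K$, with $f_H$ in place of $f$, has an inverse of norm at most $\eta^{-C}$. To see this, let $k_n=K'(t+n)$ and choose $l_n$ with $\det(k_n,l_n)=1$ and $|l_n|=1/|k_n|$. In the frame $(k_n,l_n)$ the linear recursion is triangular with unit diagonal.
\begin{itemize}
\item The $l_n$-component is obtained by summing from either end. The two sums agree for exactly one $m$, found by dividing by $\sum c_n^2$.
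\item The $k_n$-component is obtained by summing from the index nearest to $-\Re t$. Its free constant is fixed by the constraint, again by dividing by $\sum c_n^2$.
\end{itemize}
By \eqref{K}, each sum costs only a power of $\eta$.

Thus \eqref{LS} has a locally unique solution with $z_n-K(t+n)$ and $m$ of size $\eta^{N-C}$. It is holomorphic in $t$, and uniqueness gives $z_n=z(t+n)$. Let $v(x;t)$ be the solution along the path with data $z(t)$, and set
\[
F(t)=\frac12\sum_n\int\big(v'^2+Wv^2+v^4\big)(x;t+n)\,dx .
\]
This function is $1$-periodic and real on $\R$, and it extends by reflection to $\Im t<0$. After integration by parts, the boundary terms in its variation add up to $-m\sum c_n\,\delta q(z_n)$. Differentiating the constraint, we get
\begin{equation}\label{dF}
F'(t)=-m(t)D(t),\qquad \delta F(t)=\frac12\sum_n\int\delta W(x)\,v(x;t+n)^2dx .
\end{equation}
Here $D=\sum c_n^2+O(\eta^{N-C})$, and the second formula is the derivative with respect to $W$. In particular, $F$ is within $\eta^{N-C}$ of its mean for $W_0$. Our goal is to make $F$ constant.

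\subsection{Solutions near a Pole}

\begin{lemma}\label{L3}
Let $\mathcal D$ be a convex domain of sufficiently small diameter. Let $W$ be holomorphic in $\mathcal D$, with $W+1$ and its first three derivatives bounded by one. For $s\in\mathcal D$ and $|h|<1$, system \eqref{chart} has a solution on $\mathcal D$, slit downwards from $s$, with
\[
r=x-s+O(|x-s|^3),\qquad y=h+\tfrac12W''(s)\log(x-s)+O(|x-s|).
\]
Suppose that $|h|\le\frac12$ and that $\mathcal D$ contains the disc of radius $\lambda$ about $s$. Change $W$ on this disc, and the data at $s+i\lambda/2$, by at most $\mu\le\lambda^C$. Then the new solution has the same form near $s$, with $(s,h)$ changed by at most $\lambda^{-C}\mu$.
\end{lemma}

\begin{proof}
Write $r=\xi+\xi^3r_1$ and $y=h+\frac12W''(s)\log\xi+y_1$, where $\xi=x-s$, and integrate \eqref{chart} along segments from $s$. For bounded $(r_1,y_1)$ the integrand for $y_1$ is bounded, because $W''(x)/r-W''(s)/\xi=O(1)$. The resulting map is a contraction in the supremum norm when the diameter is small. Its fixed point is holomorphic in $s$, $h$ and $W$.

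At a point at distance $\lambda/2$ from $s$, Cauchy's estimates give $r_s=-1+O(\lambda^2)$, $r_h=O(\lambda^3)$, $y_s=O(1/\lambda)$ and $y_h=1+O(\lambda)$. The Jacobian is $-1+O(\lambda)$, and the Implicit Function Theorem gives the last claim.
\end{proof}

We also need a stability estimate. Consider a path of bounded length at distance at least $\lambda$ from $s$, on which $|v|\le C/|x-s|$ and $\int|dx|/|x-s|\le C\log\lambda^{-1}$. In the variables $(\delta v,|x-s|\delta v')$ the variational equation has coefficients $O(1/|x-s|)$. Gronwall's inequality gives:
\begin{itemize}
\item[(G)] On such a path, $v$ depends holomorphically on its data and on $W$ in a ball of radius $\lambda^C$, with derivatives $O(\lambda^{-C})$.
\end{itemize}

Let $U=\{|x-i\gamma|<\gamma\}$ and $\mathcal T=\{|t-iY_0|<\gamma/(24\pi\eta)\}$. Apply Lemma \ref{L3} with fixed $\lambda$ to \eqref{csc}, for which $h=1/8$. For $t$ in a slightly larger disc than $\mathcal T$, with $\Im t\le Y_0+\gamma/(48\pi\eta)$, the solution $-v(\cdot\,;t)$ for $W_0$ then has a pole
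\[
s_0(t)=-i\log\theta(t)+o(1).
\]
By Cauchy's estimates, $s_0'\asymp\eta$ is nearly real and $s_0^{(k)}=O(\eta^k)$. Horizontal lines in $\mathcal T$ are mapped to concave graphs. The line $\Im t=Y_0$ goes to a curve close to $\Im s=\gamma+\log\cos\Re s$. For $t\in\mathcal T$ we have $|s_0-i\gamma|<2\gamma/3$. For $t\notin\mathcal T$ with $\Im t\le Y_0$, the poles of \eqref{csc} stay a fixed distance below the line $\Im x=\gamma$.

\subsection{Correction of the Potential}

Put $\lambda_j=2^{-j}\eta$, $\mu_j=\lambda_j^{N/2}$ and $Y_{j+1}=Y_j-2^{-j}$. We construct $W_{j+1}=W_j+g_j+g_j^*$, where $g^*(x)=\overline{g(\bar x)}$, with the following properties at step $j$.
\begin{itemize}
\item[(a)] For $i<j$, the function $g_i$ is $\pi$-periodic, bounded by $\mu_i$, and holomorphic outside $S_i+\pi\Z$. Here $S_i=s_i([-1,1]+{\rm i}Y_i)$.
\item[(b)] For $0\le\Im t\le Y_j$, system \eqref{LS} with $W_j$ has a holomorphic solution. For $t$ in the enlarged disc, $-v$ has a pole $(s_j(t),h_j(t))$ as in Lemma \ref{L3}. The quantities $z,m,Df,s_j,h_j$, and eight derivatives of $s_j$ on $\mathcal T$, differ from those of step $j-1$ by at most $\lambda_{j-1}^{-C}\mu_{j-1}$.
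\item[(c)] $F_j$ is within $\mu_j$ of its mean on $|\Im t|\le Y_j$.
\end{itemize}
These hold for $j=0$. The changes in (b) sum to $O(\eta^{N/2-C})$. So at every step $s_j$ has the properties listed for $s_0$, and the linearization of \eqref{LS} has an inverse of norm at most $\eta^{-C}$.

\medskip\noindent\textit{(i) The Path}

Continue the arc $s_j([-2,2]+iY_j)$ by its tangent lines to $\Re x=x_0$ and $\Re x=x_0+\pi$. Join the ends vertically to the real axis, and call the result $\mathcal C_j$. Its upper part is a concave graph of height $\gamma+o(1)$. The part $\mathcal D_j$ of $U$ below it is therefore convex.

Each earlier cut $S_i$ lies above $\mathcal C_j$ at distance at least $c\lambda_i$, because $Y_i-Y_j\ge2^{-i}$ and $s_j-s_i=o(\lambda_i)$. By (a) and Cauchy's estimates, Lemma \ref{L3} applies to $W_j$ on $\mathcal D_j$. For $t\in\mathcal T$ and $\Im t<Y_j$, the pole lies below $\mathcal C_j$ at distance at least $c\eta(Y_j-\Im t)$, and
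\begin{equation}\label{v2}
v^2=(x-s_j(t))^{-2}+O(1)\quad\text{on }\mathcal C_j\cap U .
\end{equation}
On the rest of the path $v$ is bounded. For $t\notin\mathcal T$ we have $v=O(|z(t)|)$ on all of $\mathcal C_j$. These two bounds follow by regular perturbation from $W=-1$.

For small $\gamma$, the part of $\mathcal C_j$ in $U$ lies below the preceding path. The strip between them contains no cut and, for $\Im t<Y_j$, no pole. We may therefore compute $f$ and $F_j$ along $\mathcal C_j$.

\medskip\noindent\textit{(ii) The Linear Problem}

Let $\Psi$ be $1$-periodic, holomorphic and bounded on $|\Im t|<Y_j$, real on $\R$ and of mean zero. Let $\|\Psi\|$ be its supremum. Let $\Phi$ be the periodic function of mean zero with $\Phi''=\Psi$. Choose a smooth $\chi$ supported in $(-1,1)$ with $\sum_n\chi(\cdot+n)=1$. Writing $s=s_j$, we define
\begin{equation}\label{g}
g(x)=\frac1{2\pi^2}\int_{\Im\tau=Y_j}\chi(\Re\tau)\,\Phi(\tau)\,s'(\tau)^3\csc^2(s(\tau)-x)\,d\tau .
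\end{equation}
Two integrations by parts turn the kernel into $\log\sin(s(\tau)-x)$, with a density of size $O(\eta\|\Psi\|)$ and zero integral. Hence $g$ is continuous up to $S_j$ from below. Using this form near the cut and \eqref{g} away from it, we get
\begin{equation}\label{gb}
|g(x)|\le C\eta\|\Psi\|\big(1+\operatorname{dist}(x,S_j+\pi\Z)/\eta\big)^{-2},\qquad \int_{\mathcal C_j}|g|\,|dx|\le C\eta^2\|\Psi\| .
\end{equation}

Let $T\Psi$ be the variation $\delta F_j$ in \eqref{dF} for $\delta W=g+g^*$. We claim that
\begin{equation}\label{T}
T\Psi=-\Psi+O(\eta)\|\Psi\|\quad\text{on }|\Im t|<Y_j,
\end{equation}
uniformly in $j$. By reflection it suffices to take $\Im t\ge0$.

The terms of \eqref{dF} with $t+n\notin\mathcal T$ contribute $O(\eta)\|\Psi\|$, by \eqref{gb} and \eqref{K}. There are $O(1/\eta)$ other terms. In each we insert \eqref{v2} and close the contour along the lower part of $\partial U$, where $g=O(\eta^3)\|\Psi\|$. The function $g^*$ is holomorphic and $O(\eta^3)\|\Psi\|$ near $U$ and along $\mathcal C_j$. The residue theorem gives
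\[
T\Psi(t)=-\pi i\sum_{t+n\in\mathcal T}g'(s(t+n))+O(\eta)\|\Psi\| .
\]

For $t'\in\mathcal T$, the kernel which represents $g'(s(t'))$ in \eqref{g} is
\[
\frac{2s'(\tau)^3\cos(s(\tau)-s(t'))}{\sin^3(s(\tau)-s(t'))}=\frac2{(\tau-t')^3}+\frac{R(\tau,t')}{(\tau-t')^2}.
\]
Since $s'\asymp\eta$ and $s^{(k)}=O(\eta^k)$, the function $R$ and its first two $\tau$-derivatives are $O(\eta)$. Its contribution is $O(\eta)\|\Psi\|(1+|t'-iY_j|)^{-2}$, where for $t'$ near $iY_j$ we integrate by parts twice. The sum of these contributions over $n$ is $O(\eta)\|\Psi\|$.

In the leading term we may extend the sum to all $n$, at a cost $O(\eta^2)\|\Psi\|$. The partition of unity then gives
\[
-\frac i{2\pi}\int_{\Im\tau=Y_j}\frac{2\Phi(\tau)}{(\tau-t)^3}\,d\tau=-\Psi_+(t),
\]
where $\Psi_+$ consists of the modes $e^{-2\pi ilt}$ of $\Psi$ with $l>0$. For $\Im t\ge0$ the other modes sum to $O(e^{-2\pi Y_j})\|\Psi\|$. This proves \eqref{T}.

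By a Neumann series there is now a $\Psi$ with $\|\Psi\|\le2\mu_j$ such that $F_j+T\Psi$ is constant. We let $g_j$ be the corresponding function \eqref{g}. Property (a) at step $j+1$ follows from \eqref{gb}.

\subsection{Convergence of the Iteration}

Consider the potentials $W_j+\mu\,(g_j+g_j^*)/\mu_j$ with a complex parameter $\mu$. For $0\le\Im t\le Y_j-2^{-j-1}$, the poles are at distance at least $c\lambda_j$ from $\mathcal C_j$. By (G), the map $f$ is holomorphic in $(z,\mu)$ on a ball of radius $\lambda_j^C$ about each point $(z(t+n),0)$. It fixes $z=0$, so the same holds in the weighted space of \eqref{LS}.

The Implicit Function Theorem therefore solves \eqref{LS} for $|\mu|\le\lambda_j^C$, after an increase of $C$. The solution and its action are holomorphic in $(t,\mu)$ and bounded by $\lambda_j^{-C}$.

Now take $\mu=\mu_j$. Cauchy's estimates bound the changes of $z$, $m$ and $Df$ by $\lambda_j^{-C}\mu_j$. Estimate (G) holds in the region below $\mathcal C_j$, slit downwards from the pole, up to distance $c\lambda_j$ from the pole. The last part of Lemma \ref{L3} then provides $(s_{j+1},h_{j+1})$ with the same bound. Cauchy's estimates in $t$ control the derivatives of $s_{j+1}-s_j$ for $\Im t\le Y_{j+1}$. This is (b).

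Taylor's formula in $\mu$ gives
\[
|F_{j+1}-F_j-T\Psi|\le\lambda_j^{-C}\mu_j^2\le\tfrac12\mu_{j+1}
\]
on $|\Im t|\le Y_{j+1}$, if $N$ is large and $\eta$ is small. This is (c), and the induction is complete.

The potentials $W_j$ converge uniformly on $|\Im x|<\gamma/2$ to a real-analytic $W=W_0+O(\eta^{N/2})$. The first gap of $48\eps\cos2x$ has the edges $1\pm24\eps+O(\eps^2)$. So $\omega=1$ lies in the first gap of $V=W+1$, and $\|V-48\eps\cos2x\|_\infty\le\eps^M$ for large $N$.

For real $t$ the data are small and real, and the path can be moved to the real axis. By (c) we have $F_j'\to0$ on $\R$, so \eqref{dF} gives $m\to0$. The limit $z(t)$ thus satisfies $z(t+1)=f(z(t))$ and decays exponentially as $|t|\to\infty$. It is continuous and non-constant. Hence there are uncountably many gap solitons, and $\omega=1$ is sliding by Lemma \ref{L1}. Together with (2), this proves (4).

\section{Conclusion}\label{S6}

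In a finite gap, the existence of SGS's depends on the signs of $\Gamma_\pm$ and not on the size of the jump. The only obstruction is sliding. It is absent at all such frequencies in layered and triangular lattices. It is present for some analytic potentials which agree with a weak sinusoidal lattice to any prescribed order in its depth. The non-degeneracy hypothesis of \cite{DP} can thus be weakened to the absence of sliding, but it cannot be dropped.

We have not decided whether the exact sinusoidal lattice has a sliding frequency in a finite gap. We also leave open whether any potential can slide on a whole finite gap, and whether the SGS's found here are stable.

\end{document}
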